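\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,graphicx}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\poly}{\mathsf{poly}}

\title{Fault-Tolerant Search by Random Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(L,f)$-\emph{replacement path covering} of a network $G$ is a family of subnetworks. After any set $F$ of at most $f$ links or nodes has failed, one can select from it a subfamily that avoids $F$ and preserves all distances of $G-F$ that are attained with at most $L$ links. For $f=o(\log L)$, \citet{Bilo25} used sampling trees to build a covering of size $\Otilde(fL^{f+o(1)})$ with query time $\Otilde(f^{5/2}L^{o(1)})$.

We give a short proof of their theorem. We color the nodes and links at random with $6fL$ colors and store the subnetworks that remain after deleting at most $f$ color classes. The colors of $F$ then name the subnetwork to use. This is the hashing scheme of \citet{KP24} with random functions in place of codes, and its correctness takes two union bounds. For all $f$ and $L$, the covering has size $\Otilde(f(17L)^f)$ and query time $\Otilde(f^2)$. The same idea yields the sensitivity oracles of \citet{Bilo25} for \textsc{$L$-Hop Shortest Path}, \textsc{$k$-Path}, and \textsc{$k$-Clique}.
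\end{abstract}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\resizebox{\textwidth}{!}{%
\begin{tabular}{ccccc}
\textbf{Size of $\G$} & \textbf{Query Time} & \textbf{Size of $\G_F$} & \textbf{Method} & \textbf{Reference}\\
\hline
$\Otilde(fL^f)$ & $\Otilde(f^2L^f)$ & $\Otilde(fL^{f-|F|})$ & independent samples & \citet{WY13}\\
$\Otilde(fL)^{f+1}$ & $\Otilde(f^2L)$ & $\Otilde(fL)$ & codes & \citet{KP24}\\
$\Otilde(fL^{f+o(1)})$ & $\Otilde(f^{5/2}L^{o(1)})$ & $\Otilde(fL^{o(1)})$ & sampling trees & \citet{Bilo25}\\
$\Otilde(fe^f(L/f)^{f+o(1)})$ & $\Otilde(f^{5/2}e^f(L/f)^{o(1)})$ & $\Otilde(fe^f)$ & sampling trees & \citet{Bilo26a}\\
$\Otilde(f(17L)^f)$ & $\Otilde(f^2)$ & $\Otilde(f)$ & colorings & Theorem~\ref{thm:main}\\
$\Otilde(f(45L/f)^f)$ & $\Otilde(f^2e^f)$ & $\Otilde(fe^f)$ & colorings & Lemma~\ref{lem:few}
\end{tabular}}
\caption{Replacement path coverings for $f=o(\log L)$. In this range, every factor $2^{O(f)}$ is $L^{o(1)}$. The second row is deterministic and the others are randomized.}
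\label{tab:rpc}
\end{table}

\section{Introduction}

When a few components of a large network break down, one would like to keep answering questions about it without starting the computation over. A \emph{sensitivity oracle} prepares for this. It is built once for a network $G=(V,E)$ with $n$ nodes and a bound $f$. Later it is handed a set $F\subseteq V\cup E$ of at most $f$ failures and has to solve some problem in the surviving network $G-F$. There are too many failure sets to store an answer for each. A common remedy is to store answers for a small family of subnetworks, every one of which stands in for many failure sets.

\paragraph{$(L,f)$-Replacement Path Coverings.}
For shortest paths with at most $L$ links, such a family $\G$ is called an \emph{$(L,f)$-replacement path covering}. For each $F$, it must have a subfamily $\G_F$ with Properties~($ii$) and~($iii$) of Theorem~\ref{thm:main} below. The \emph{query time} is the time to find $\G_F$.

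\citet{WY13} obtained a covering of size\footnote{The $\Otilde$-notation suppresses factors polylogarithmic in $n$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability $O(n^{-c})$, for a constant $c>0$ of our choice. We work on a word RAM, and a query returns pointers to stored subnetworks.} $\Otilde(fL^f)$ by sampling subnetworks independently. Their query inspects the entire family. \citet{KP24} gave a deterministic covering from error-correcting codes, with a query time linear in $L$ and one more factor $L$ in the size. The main theorem of \citet{Bilo25} nearly removes both of these factors when $f=o(\log L)$. Its proof arranges the samples in trees and bounds the probability that a top-down search reaches a useful leaf. This involves balancing the height, the branching factor, the sampling rate, and the number of trees.

\citet{Bilo26a} later derandomized the trees and also retuned them to reduce the size. \citet{Bilo26b} determined the optimal size for $f=O(L)$ up to a factor $\Otilde(f^{3/2})$, but their query again scans the whole family. To our knowledge, every earlier proof of the theorem of \citet{Bilo25} goes through sampling trees. Table~\ref{tab:rpc} lists the bounds.

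We prove the theorem without sampling trees and without any search. The family is built so that a subnetwork avoiding $F$ always exists and its address can be read off from $F$. The only thing left to chance is whether a given path survives in it.

\begin{theorem}\label{thm:main}
Let $G$ be a directed or undirected, possibly weighted network with $n$ nodes, and let $f,L$ be positive integers. There is a randomized construction of a family $\G$ of $O(f(17L)^f\log n)$ subnetworks with the following guarantee. Given $F\subseteq V\cup E$ with $|F|\le f$, one can compute in time $\Otilde(f^2)$ a subfamily $\G_F\subseteq\G$ such that:
\begin{enumerate}[($i$)]
\item $|\G_F|=O(f\log n)$;
\item every subnetwork in $\G_F$ avoids all elements of $F$;
\item w.h.p., simultaneously for all $F$ and all $s,t\in V$, if $G-F$ has a shortest $s$-$t$-path with at most $L$ links, then a subnetwork in $\G_F$ contains such a path.
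\end{enumerate}
\end{theorem}

If $f=o(\log L)$, then $17^f=L^{o(1)}$ and the size is $\Otilde(fL^{f+o(1)})$. Theorem~\ref{thm:main} therefore contains Theorem~1 of \citet{Bilo25}, and it removes the factor $L^{o(1)}$ from both the query time and $|\G_F|$. It also contains their extension to $f=o(\log n)$, where $17^f=n^{o(1)}$.

The closest earlier work is that of \citet{KP24}, which extends an approach of \citet{Parter19}. Hashing the links and deleting up to $f$ hash classes is their \emph{alphabet reduction}, and the absence of collisions between a path and $F$ is their \emph{hit-and-miss} property. Their hash functions serve all sets of $L$ links. They point out that only $n^{O(f)}$ paths matter, and they save the extra factor $L$ in the size when the paths are given as a list. Our observation is that their scheme already proves the theorem of \citet{Bilo25} after two changes. We use $O(f\log n)$ random functions with $q=O(fL)$ values. We also bound the number of sets of hash values by $(eq/f)^f$ rather than $q^f$, which cancels a factor $f^f$. Random colorings that isolate a small subgraph go back to the color-coding method of \citet{AYZ95}. Representing a set by its hash values goes back to the approximate membership testers of \citet{Carter78}.

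As usual, the covering gives an oracle for \textsc{$L$-Hop Shortest Path}.

\begin{theorem}\label{thm:dso}
Let $G$ have real link weights and no negative cycle. There is an oracle with sensitivity $f$ that never underestimates the $s$-$t$-distance in $G-F$ and, w.h.p., reports it exactly whenever it is attained with at most $L$ links. It has query time $\Otilde(f^2)$, space $\Otilde(f(17L)^fn^2)$, and preprocessing time $\Otilde(f(17L)^f\,T_{\mathrm{APSP}})$. Here $T_{\mathrm{APSP}}$ bounds the time to compute all distances in a subnetwork of $G$.
\end{theorem}

\paragraph{On \textsc{$k$-Path} and \textsc{$k$-Clique}.}
\citet{Bilo25} also give oracles that decide whether $G-F$ has a simple path with $k$ links or a clique with $k$ nodes. For these they add a second sampling process to every tree node, together with a consistent tie-breaking rule. With colorings, neither is needed.

\begin{theorem}\label{thm:motif}
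Let $H$ be a network with $\ell\ge f$ nodes and links in total. Suppose an algorithm running in time $T\ge|V|+|E|$ outputs either a copy of $H$ in a given subnetwork of $G$ or nothing, and finds a copy with probability at least $1/2$ if there is one. Then there is an oracle with sensitivity $f$ that w.h.p., for all $F$, returns a copy of $H$ in $G-F$ or correctly reports that none exists. It has query time $\Otilde(f^2e^f)$, space $\Otilde(f(15\ell/f)^f\,\ell)$, and preprocessing time $\Otilde(f^2(15\ell/f)^f\,T)$.
\end{theorem}

\paragraph{Outline.}
Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}. The remaining sections are not needed for it. Section~\ref{sec:variants} describes two variants, Sections~\ref{sec:dso} and~\ref{sec:motif} derive the oracles, and Section~\ref{sec:open} lists open questions.

\section{The Main Tool: Random Colorings}\label{sec:main}

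We treat nodes and links alike and call the members of $U=V\cup E$ \emph{elements}. For $X\subseteq U$, the subnetwork $G-X$ arises by deleting the elements of $X$ and all links incident to a deleted node. A path thus lies in $G-X$ if and only if none of its elements is in $X$. We assume $n\ge2$ and $f\le|U|$. As usual, there are no parallel links, so $|U|+1\le n^3$.

\paragraph{Detailed Construction.}
Set
\[
q=6fL\qquad\text{and}\qquad K=\lceil(3f+2+c)\log_2n\rceil .
\]
Draw and store $K$ colorings $\chi_1,\dots,\chi_K\colon U\to\{1,\dots,q\}$, choosing all colors independently and uniformly at random. The family $\G$ consists of the subnetworks
\[
G_{i,C}=G-\chi_i^{-1}(C)
\]
for all $1\le i\le K$ and all sets $C$ of at most $f$ colors.

\paragraph{Query Algorithm.}
Given $F$, return
\[
\G_F=\{\,G_{i,\chi_i(F)} : 1\le i\le K\,\}.
\]
These subnetworks belong to $\G$ because $|\chi_i(F)|\le f$. Property~($i$) holds because $K=O(f\log n)$, and Property~($ii$) because $F\subseteq\chi_i^{-1}(\chi_i(F))$.

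\paragraph{Analysis.}
Property~($iii$) rests on one estimate.

\begin{lemma}\label{lem:survive}
Fix $F\subseteq U$ with $|F|\le f$ and a path $P$ in $G-F$ with at most $L$ links. The probability that no subnetwork in $\G_F$ contains $P$ is at most $2^{-K}$.
\end{lemma}

\begin{proof}
The path has at most $2L+1\le3L$ elements, none of them in $F$. It is missing from $G_{i,\chi_i(F)}$ only if $\chi_i(x)=\chi_i(y)$ for some $x\in P$ and $y\in F$. There are at most $3fL$ such pairs, and each has equal colors with probability $1/q$. Hence $P$ is missing with probability at most $3fL/q=1/2$. The $K$ colorings are independent.
\end{proof}

Before drawing the colors, fix one shortest $s$-$t$-path in $G-F$ with at most $L$ links for every triple $(s,t,F)$ that has one. There are at most $n^2(|U|+1)^f\le n^{3f+2}$ triples. By Lemma~\ref{lem:survive} and a union bound, Property~($iii$) fails with probability at most $n^{3f+2}\,2^{-K}\le n^{-c}$.

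\paragraph{Size and Query Time.}
For any $q\ge f$, the number of sets of at most $f$ colors is
\begin{equation}\label{eq:count}
\sum_{j=0}^f\binom qj\;\le\;\sum_{j=0}^f\Big(\frac qf\Big)^{j}\frac{f^j}{j!}\;\le\;\Big(\frac{eq}{f}\Big)^{f}.
\end{equation}
Therefore $|\G|\le K(6eL)^f=O(f(17L)^f\log n)$.

For each $i$, keep the subnetworks $G_{i,C}$ in a trie whose keys are the sets $C$ in increasing order. The children of a set $C$ with $|C|<f$ are the sets $C\cup\{a\}$ with $a>\max C$, where $\max\emptyset=0$. They are held in an array indexed by $a$, so the trie uses $O(1)$ words per subnetwork. To find $G_{i,\chi_i(F)}$, sort the colors of $F$, drop repetitions, and follow at most $f$ pointers. This takes time $\Otilde(f)$ per coloring and $\Otilde(f^2)$ in total. The proof of Theorem~\ref{thm:main} is complete. \qed

\section{Two Variants}\label{sec:variants}

Both upper bounds of \citet{Bilo26a} follow from small changes to the construction.

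\paragraph{Fewer Colors.}
Using fewer colors shrinks $\G$ at the price of more colorings.

\begin{lemma}\label{lem:few}
Let $\ell\ge f$ and run the construction with $q=\ell+f$ and $K=\lceil e^f(3f+2+c)\ln n\rceil$. Then $|\G|=O(f(15\ell/f)^f\log n)$. Moreover, for any fixed disjoint sets $P,F\subseteq U$ with $|P|\le\ell$ and $|F|\le f$, the probability that $\chi_i(P)$ meets $\chi_i(F)$ for every $i$ is at most $n^{-(3f+2+c)}$.
\end{lemma}

\begin{proof}
The size follows from \eqref{eq:count}, $q\le2\ell$, and $2e^2<15$. Given the colors of $F$ under $\chi_i$, each element of $P$ avoids them independently with probability at least $\ell/(\ell+f)$. So all of them do with probability at least $(1+f/\ell)^{-\ell}\ge e^{-f}$. Finally, $(1-e^{-f})^K\le n^{-(3f+2+c)}$.
\end{proof}

For $f\le3L$, take $\ell=3L$ and apply the same union bound over triples. This gives the last row of Table~\ref{tab:rpc}. If $f=o(\log L)$, then $45^f=(L/f)^{o(1)}$, so that row implies the one by \citet{Bilo26a}.

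\paragraph{Greedy Colors.}
Suppose that the fixed path $P$ of every triple $(s,t,F)$ is available, as in the derandomization of \citet{Bilo26a}. Then the colorings of Section~\ref{sec:main} can be chosen deterministically, one after another. Let $D$ be the set of triples whose path is not yet covered. Form a loopless multigraph on $U$ with one edge $\{x,y\}$ for each triple in $D$ and each $x\in P$, $y\in F$. Color the elements in any order, always taking a color that creates the fewest monochromatic edges. At most a $1/q$ fraction of the edges become monochromatic, that is, at most $3fL|D|/q=|D|/2$. Each coloring thus covers at least half of $D$, and $D$ is empty after $K$ rounds.

\section{Distance Sensitivity Oracles}\label{sec:dso}

To prove Theorem~\ref{thm:dso}, store the distance matrix of every subnetwork in the covering of Theorem~\ref{thm:main}, with distance $\infty$ for deleted nodes. Answer a query $(s,t,F)$ with the smallest stored $s$-$t$-distance among the subnetworks in $\G_F$. By Property~($ii$), this is at least the distance in $G-F$. By Property~($iii$), equality holds w.h.p.\ whenever that distance is attained with at most $L$ links. The $|\G|$ matrices dominate the space and the preprocessing time, and the query reads $K$ of their entries. \qed

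\section{Sensitivity Oracles for \textsc{$k$-Path} and \textsc{$k$-Clique}}\label{sec:motif}

We now prove Theorem~\ref{thm:motif}. We may assume $\ell\le|U|$, since otherwise $G$ has no copy of $H$. The only new issue is that the space bound leaves no room for the full colorings.

\paragraph{Construction and Query.}
Build the family of Lemma~\ref{lem:few}. Replace each $G_{i,C}$ in its trie by one copy of $H$ that it contains, or by nothing if it has none. Since $|\G|=n^{O(f)}$, running the given algorithm $O(f\log n)$ times per subnetwork makes all entries correct w.h.p. Let $U_i$ be the set of elements that occur in the copies stored for $\chi_i$. Keep $U_i$ as a sorted array with the color of each element, and discard the rest of $\chi_i$.

Given $F$, look up the entry for $C_i=\chi_i(F\cap U_i)$ in the $i$-th trie, for every $i$. Return a pointer to any copy found. If all these entries are empty, report that $G-F$ has no copy.

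\paragraph{Analysis.}
A copy stored at $C_i$ has all its elements in $U_i$ and uses no color from $C_i$. It is therefore disjoint from $F$.

Conversely, fix in advance a copy $P$ of $H$ in $G-F$ for each of the at most $n^{3f}$ failure sets that admit one. By Lemma~\ref{lem:few} and a union bound, w.h.p.\ each such $F$ has an index $i$ with $\chi_i(P)\cap\chi_i(F)=\emptyset$. As $C_i\subseteq\chi_i(F)$, the subnetwork $G_{i,C_i}$ contains $P$, so the entry for $C_i$ is not empty.

The space is $O(\ell\,|\G|)$, the preprocessing time is $\Otilde(f\,|\G|\,T)$, and the query time is $\Otilde(fK)=\Otilde(f^2e^f)$. \qed

\paragraph{Paths and Cliques.}
Let $f=o(\log k)$, so that $2^{O(f)}=(k/f)^{o(1)}$. A simple path with $k$ links has $\ell=2k+1$ elements. Its existence can be decided in randomized time $2^k\poly(n)$ \citep{Williams09}, and in time $1.66^k\poly(n)$ if the network is undirected \citep{BHKK17}. Deleting links one by one turns the decision into a search at polynomial cost. Theorem~\ref{thm:motif} then gives space $\Otilde((k/f)^{f+o(1)}k)$ and preprocessing time $(k/f)^{f+o(1)}2^k\poly(n)$, with $1.66^k$ in place of $2^k$ in the undirected case.

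A $k$-clique has $\ell\le k^2$ elements and can be found by exhaustive search in time $O(n^k)$. This gives space $\Otilde((k^2/f)^{f+o(1)}k^2)$ and preprocessing time $\Otilde((k^2/f)^{f+o(1)}n^k)$. In both cases the query time is $\Otilde(f^2e^f)$. These bounds imply Theorems~4 and~5 of \citet{Bilo25}.

\section{Open Questions}\label{sec:open}

\begin{itemize}
\item The greedy variant needs a list of $n^{O(f)}$ paths. Can suitable colorings be found deterministically in time $|\G|\cdot\poly(n)$?
\item The size in the last row of Table~\ref{tab:rpc} is within a factor $2^{O(f)}\log n$ of the lower bound of \citet{Bilo26b}. They ask for fast queries at near-optimal size. Can the factor $2^{O(f)}$ be reduced to $\poly(f)$ without slowing down the query?
\end{itemize}

\begin{thebibliography}{10}

\bibitem[Alon et~al.(1995)]{AYZ95}
Alon, N.; Yuster, R.; and Zwick, U. 1995.
Color-Coding.
\emph{Journal of the ACM}, 42: 844--856.

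\bibitem[Bil\`o et~al.(2025)]{Bilo25}
Bil\`o, D.; Choudhary, K.; Cohen, S.; Friedrich, T.; and Schirneck, M. 2025.
Efficient Fault-Tolerant Search by Fast Indexing of Subnetworks.
In \emph{Proceedings of AAAI}. arXiv:2412.17776.

\bibitem[Bil\`o et~al.(2026a)]{Bilo26a}
Bil\`o, D.; Chechik, S.; Choudhary, K.; Cohen, S.; and Schirneck, M. 2026a.
Simpler and Improved Replacement Path Coverings.
In \emph{Proceedings of ICALP}, Article 35. arXiv:2604.27966.

\bibitem[Bil\`o et~al.(2026b)]{Bilo26b}
Bil\`o, D.; Choudhary, K.; Cohen, S.; and Schirneck, M. 2026b.
Near-Optimal Replacement Path Coverings.
arXiv:2608.07124.

\bibitem[Bj\"orklund et~al.(2017)]{BHKK17}
Bj\"orklund, A.; Husfeldt, T.; Kaski, P.; and Koivisto, M. 2017.
Narrow Sieves for Parameterized Paths and Packings.
\emph{Journal of Computer and System Sciences}, 87: 119--139.

\bibitem[Carter et~al.(1978)]{Carter78}
Carter, L.; Floyd, R.; Gill, J.; Markowsky, G.; and Wegman, M. 1978.
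Exact and Approximate Membership Testers.
In \emph{Proceedings of STOC}, 59--65.

\bibitem[Karthik and Parter(2024)]{KP24}
Karthik C.~S.; and Parter, M. 2024.
Deterministic Replacement Path Covering.
\emph{ACM Transactions on Algorithms}, 20(4). Preliminary version in SODA 2021. arXiv:2008.05421.

\bibitem[Parter(2019)]{Parter19}
Parter, M. 2019.
Small Cuts and Connectivity Certificates: A Fault Tolerant Approach.
In \emph{Proceedings of DISC}.

\bibitem[Weimann and Yuster(2013)]{WY13}
Weimann, O.; and Yuster, R. 2013.
Replacement Paths and Distance Sensitivity Oracles via Fast Matrix Multiplication.
\emph{ACM Transactions on Algorithms}, 9: 14:1--14:13.

\bibitem[Williams(2009)]{Williams09}
Williams, R. 2009.
Finding Paths of Length $k$ in $O^*(2^k)$ Time.
\emph{Information Processing Letters}, 109: 315--318.

\end{thebibliography}

\end{document}
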